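\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\emptyset}{\varnothing}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\dn}[1]{\textbf{#1}}
\newcommand{\A}{\mathcal A}
\newcommand{\W}{\A^{\leq\omega}}
\newcommand{\lang}[1]{\mathcal L(#1)}
\newcommand{\lazy}[1]{\mathcal L^\circ(#1)}
\newcommand{\FL}{\mathrm{FL}}
\newcommand{\hd}{\mathrm{hd}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\HKA}{\mu\nu\mathsf{HKA}}
\newcommand{\HKAp}{\mu\nu\mathsf{HKA}^{+}}
\newcommand{\lHKA}{\mu\nu\ell\mathsf{HKA}}
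\newcommand{\K}{\mathsf k}
\newcommand{\init}{\mathsf{init}}
\newcommand{\rsplit}{\mathsf{split}}
\newcommand{\rtop}{\mathsf{top}}
\newcommand{\rinf}{\mathsf{inf}}
\newcommand{\cut}{\mathsf{cut}}
\newcommand{\lr}[1]{{#1}\text{-}l}
\newcommand{\rr}[1]{{#1}\text{-}r}
\newcommand{\rl}[3]{{\scriptstyle #1}\,\dfrac{#2}{#3}}

\begin{document}

\title[Unrestricted proofs for $\omega$-context-free languages]{Non-wellfounded proofs for $\omega$-context-free languages, without guardedness, leftmostness or large cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Das and De gave a non-wellfounded hypersequent calculus for regular expressions with least and greatest fixed points, a notation for $\omega$-context-free grammars. Their adequacy theorem concerns left-guarded expressions and leftmost proofs, and it assumes that $0^\#$ exists. We remove all three hypotheses. With an alternating progress condition and three further rules, an inclusion between arbitrary expressions is valid just if it has a computable cut-free proof, provably in $\ZFC$. The original rules suffice for left-guarded expressions, but no $\Sigma^1_2$ progress condition makes them adequate in general. We also prove in $\ZFC$ that the proof search game of Das and De is determined, and we show that cyclic proofs with cut are complete for inclusions of $\omega$-context-free languages in $\omega$-regular ones.
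\end{abstract}

\maketitle

\section{Introduction}

Adding least fixed points to regular expressions yields a notation for context-free languages. Its algebra was studied by Lei\ss~\cite{Lei92}, and its equational theory was axiomatised, with an infinitary rule, by Grathwohl, Henglein and Kozen~\cite{GHK13}. Greatest fixed points bring in infinite words, cf.~\cite{Par81,Niw84}, and with them the $\omega$-context-free languages of Cohen and Gold~\cite{CG77}. Inclusion between these languages is $\Pi^1_2$-complete~\cite{Fin09}.

On the side of proof theory, Das and Pous~\cite{DP17} introduced a cyclic hypersequent calculus for regular expressions. It was adapted to infinite words by Hazard and Kuperberg~\cite{HK22}. Das and De~\cite{DD24a} extended it to a system $\HKA$ with both kinds of fixed point, and gave a soundness and completeness theorem for its non-wellfounded proofs. To our knowledge this is the only such result for $\omega$-context-free inclusions. It has three hypotheses: expressions are \emph{left-guarded}, proofs are \emph{leftmost}, and the metatheory includes lightface analytic determinacy, equivalently the existence of $0^\#$. Das and De ask whether the last is necessary, and whether a progress condition like the alternating one of Das and Girlando~\cite{DG22} could replace the second. They also propose looking for systems for decidable fragments, such as inclusions of context-free languages in regular ones.

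\smallskip\noindent
\textbf{Contributions.}
Our main result, Theorem~\ref{thm:main}, dispenses with all three hypotheses. We give an alternating progress condition and an extension $\HKAp$ of $\HKA$ by three rules. In $\ZFC$, the resulting proofs are sound, even with cut, and computable cut-free proofs are complete for \emph{all} expressions. The new rules are needed only when a greatest fixed point can unfold forever without producing a letter. In particular $\HKA$ itself is adequate for left-guarded expressions, and for arbitrary expressions without greatest fixed points. One might hope to keep the rules of $\HKA$ in every case and change only the progress condition. Theorem~\ref{thm:necessary} shows that no $\Sigma^1_2$ condition achieves this.

A point of semantics needs attention. The product of languages is defined elementwise in~\cite{DD24a}, so that $\{a^\omega\}\cdot\emptyset=\emptyset$. The leftmost system there instead matches a `lazy' product, for which this language is $\{a^\omega\}$ (Remark~\ref{rem:mismatch}). We treat both. Theorem~\ref{thm:main} uses the elementwise product, and Corollary~\ref{cor:lazy} transfers it to the lazy one. For the lazy product we also prove the theorem of Das and De in $\ZFC$, together with the determinacy of their proof search game (Theorem~\ref{thm:leftmost}).

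Finally, we show that \emph{regular} proofs with cut are complete for inclusions of $\omega$-context-free languages in $\omega$-regular ones (Theorem~\ref{thm:regular}). This extends the regular completeness for right-linear expressions of~\cite{DD24b} to context-free left-hand sides. Figure~\ref{fig:summary} collects these results.

\begin{figure}[t]
\centering\small
\begin{tabular}{|l|l|l|l|}
\hline
Expressions & System & Product & Result\\\hline
arbitrary & $\HKAp$ & elementwise & Theorem~\ref{thm:main}\\
arbitrary & $\HKAp$, via translation & lazy & Corollary~\ref{cor:lazy}\\
left-guarded or $\nu$-free & $\HKA$ & elementwise & Theorem~\ref{thm:main}\\
left-guarded & leftmost $\HKA$ & lazy & Theorem~\ref{thm:leftmost}\\
left-guarded, regular RHS & cyclic $\HKAp+\cut$ & elementwise & Theorem~\ref{thm:regular}\\\hline
\end{tabular}
\caption{The soundness and completeness results, all proved in $\ZFC$.}
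\label{fig:summary}
\end{figure}

\section{Expressions and their parse trees}
\label{sec:syntax}

Fix a finite alphabet $\A$ and a letter $c\in\A$. Concatenation is extended to $\W=\A^*\cup\A^\omega$ by putting $uv=u$ when $u$ is infinite. Thus $|uv|=|u|+|v|$, where a sum involving $\omega$ is $\omega$. We write $u\preceq v$ if $u$ is a prefix of $v$.

\subsection{Syntax and semantics}
\dn{Expressions} are given by
\[
e,f\ ::=\ 0\mid 1\mid X\mid a\mid e+f\mid ef\mid \mu X e\mid \nu X e\qquad(a\in\A).
\]
A \dn{formula} is a closed expression and a \dn{cedent} is a finite list of formulas.

\begin{definition}[Language semantics]
The language $\lang e\subseteq\W$ is obtained by reading $0$, $1$, $a$ and $+$ as $\emptyset$, $\{\epsilon\}$, $\{a\}$ and union, reading $\mu$ and $\nu$ as least and greatest fixed points on $\mathcal P(\W)$, and reading the product as $KK'=\{uv:u\in K,\ v\in K'\}$. The language $\lazy e$ is defined likewise with the \dn{lazy} product
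\[
K\circ K'=(K\cap\A^\omega)\cup(K\cap\A^*)K',
\]
cf.~\cite{Par81}. A cedent denotes the product of its entries, and a set of cedents denotes the union of its members.
\end{definition}

Three formulas will play a special role:
\[
\top:=\nu X\Big(1+\sum_{a\in\A}aX\Big),\qquad
\Omega:=\nu X\sum_{a\in\A}aX,\qquad
\Theta:=\nu X(Xc).
\]
In both semantics $\top$ denotes $\W$, while $\Omega$ and $\Theta$ denote $\A^\omega$. For $\Theta$, note that $\A^\omega c=\A^\omega$ and that a set $K\subseteq Kc$ has no shortest finite word.

As in~\cite{DD24a}, the \dn{left-productive} expressions are given by $p::=a\mid p+p\mid pe\mid\mu Xp\mid\nu Xp$. An expression is \dn{left-guarded} if each of its variable occurrences is free in some left-productive subexpression. Also allowing $ep$ in this grammar defines the \dn{guarded} expressions. So $\top$ and $\Omega$ are left-guarded, whereas $\Theta$ is only guarded.

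The \dn{successors} of $e+f$ and of $ef$ are $e$ and $f$. The successor of $\sigma Xe(X)$, for $\sigma\in\{\mu,\nu\}$, is $e(\sigma Xe(X))$. The closure $\FL(e)$ of a formula under successors is finite, and its members are left-guarded if $e$ is. A \dn{path} is an infinite sequence of formulas, each a successor of the previous one. Among the formulas that recur infinitely often on a path, one is a subformula of all the others, and it is a fixed point formula~\cite{KMV20}. We speak of a \dn{$\mu$-path} or a \dn{$\nu$-path} accordingly. We use the same terms for the modal $\mu$-calculus, where the following is standard.

\begin{fact}[\cite{EJ91}; see {\cite[Fact 3.19]{KMV20}}]
\label{fact:game}
A modal $\mu$-calculus sentence, guarded or not, holds at a state of a Kripke structure just if Verifier has a winning strategy in its evaluation game. In this game Verifier resolves disjunctions and diamonds, Refuter resolves conjunctions and boxes, fixed points are unfolded, and Verifier wins an infinite play just if it follows a $\nu$-path. The game is positionally determined.
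\end{fact}

\subsection{Trees and evaluation}
A \dn{tree} for a formula $e$ is a possibly infinite ordered tree of formulas with root $e$, as follows. A sum has one child, which is one of its summands. A product has its two factors as children, and a fixed point formula has its successor as its child. Letters and $1$ are leaves, and $0$ does not occur. A \dn{forest} for a cedent is a list of trees for its entries. It is \dn{good} if all its infinite branches are $\nu$-paths.

A \dn{valuation} of a forest assigns a word in $\W$ to each node. A leaf $a$ has value $a$, a leaf $1$ has value $\epsilon$, and any other node has the concatenation of the values of its children. The \dn{total} is the concatenation of the values of the roots. A \dn{parse} of $w$ from $\Gamma$ is a good forest for $\Gamma$ with a valuation of total $w$.

\begin{lemma}[Evaluation]
\label{lem:eval}
$w\in\lang\Gamma$ just if there is a parse of $w$ from $\Gamma$.
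\end{lemma}
\begin{proof}
It suffices to treat a single formula. Take the Kripke structure whose states are the words in $\W$ and the pairs of such words, with transitions
\[
uv\xrightarrow{s}(u,v),\qquad (u,v)\xrightarrow{l}u,\qquad (u,v)\xrightarrow{r}v.
\]
Read $a$ and $1$ as propositions true only at the words $a$ and $\epsilon$. Read $0$ as falsity, $+$ as disjunction, and $ef$ as $\langle s\rangle(\langle l\rangle e\wedge[r]f)$. By induction on expressions, the words satisfying $e$ are those in $\lang e$. This reading commutes with substitution and preserves $\mu$-paths and $\nu$-paths. Hence the winning strategies of Verifier from $(w,e)$, unfolded into trees, are the parses of $w$ from $e$. Apply Fact~\ref{fact:game}.
\end{proof}

By K\"onig's lemma an infinite forest has a leftmost infinite branch, its \dn{spine}. The trees hanging to the left of the spine are finite. Their letter leaves, from left to right, spell a word in $\W$, which we call the \dn{lead} of the forest.

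\begin{lemma}[Leads]
\label{lem:lead}
\leavevmode
\begin{enumerate}
\item Every forest has a valuation. A finite forest has only one, and its values are finite.
\item The lead of an infinite forest is a prefix of the total of each valuation. Conversely, every infinite word that has the lead as a prefix is such a total.
\item If an infinite forest has no letter leaf, then every word is a total.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Order the letter leaves of the subtree at a node $x$ from left to right. Let $p$ be the word spelt by those with finitely many predecessors. Give $x$ the value $p$ if this subtree has finitely many letter leaves, and $pc^\omega$ otherwise. Consider a product node. If its left subtree has infinitely many letter leaves, the node and its left child get the same infinite value. Otherwise its value is that of the left child followed by that of the right child. So this is a valuation. The claim on finite forests follows by induction.

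(2) For a node $x$ on the spine, let $u_x$ be the finite word spelt by the letter leaves to its left. Every total begins with $u_x$, and these words converge to the lead. Conversely, let $w$ be infinite and extend the lead. Give each $x$ on the spine the value $w_x$ with $w=u_xw_x$, and value the trees on either side by (1). As $w_x$ is infinite, the values to the right of the spine are absorbed.

(3) Put the word on the spine and $\epsilon$ everywhere else.
\end{proof}

In particular, $\lang e\neq\emptyset$ just if $e$ has a good tree.

\subsection{Divergence}
We now isolate the behaviour that left-guardedness rules out.

\begin{definition}
A formula or cedent is \dn{divergent} if it has an infinite good forest with empty lead. A formula is \dn{hollow} if it has an infinite good tree with no letter leaf. A formula $e$ is \dn{convergent} if no member of $\FL(e)$ is divergent.
\end{definition}

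Hollow formulas are divergent, and a divergent cedent has a divergent entry. By Lemmas~\ref{lem:eval} and~\ref{lem:lead}, a hollow formula denotes $\W$, and the language of a divergent cedent includes $\A^\omega$. For instance $\nu XX$ is hollow, while $\Theta$ is divergent but not hollow.

A \dn{leftmost move} rewrites a cedent $[1,\Delta]$ to $[\Delta]$, or $[ef,\Delta]$ to $[e,f,\Delta]$, or replaces an initial sum or fixed point formula by one of its successors.

\begin{lemma}
\label{lem:conv}
\leavevmode
\begin{enumerate}
\item No infinite sequence of leftmost moves starts from a cedent of left-guarded formulas.
\item Left-guarded formulas and $\nu$-free formulas are convergent.
\item An infinite good forest for convergent formulas has an infinite lead. Hence any parse of a finite word from convergent formulas is finite.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $\theta$ range over closing substitutions. By induction on a left-productive $p$, every maximal sequence of moves from $[p\theta,\Delta]$ ends with a letter in front, without reaching $\Delta$. Next, by induction on a left-guarded expression $e$, every sequence of moves from $[e\theta,\Delta]$ stops or reaches $[\Delta]$ in finitely many steps. Indeed, either $e$ is left-productive, or it is not a variable and its immediate subexpressions are left-guarded. Now use induction on the length of the cedent.

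(2) Traversing an infinite tree with empty lead, depth-first and from the left, gives an infinite sequence of leftmost moves. So (1) settles the left-guarded case. A $\nu$-free formula has no infinite good tree.

(3) If the lead were finite, all sufficiently late nodes of the spine would be divergent. The last claim follows from Lemma~\ref{lem:lead}(2).
\end{proof}

\begin{remark}[Effectivity]
\label{rem:rabin}
Goodness is definable in monadic second-order logic (MSO), and the parses of a finite word $u$ only use factors of $u$ as values. By Rabin's theorem~\cite{Rab72}, it is decidable whether an MSO-definable set of labelled trees is nonempty. If it is, one can compute a \emph{regular} member, that is, one with finitely many distinct subtrees. So hollowness, divergence and membership of finite words are decidable, and a regular parse of a finite word can be computed whenever a parse exists. Likewise every formula with a good tree has a regular one.
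\end{remark}

\section{A system with alternating progress}
\label{sec:system}

A \dn{sequent} $\Gamma\to S$ consists of a cedent $\Gamma$, the LHS, and a finite set $S$ of cedents, the RHS. We call the members of $S$ \dn{lists}. The sequent is \dn{valid} if $\lang\Gamma\subseteq\lang S$. We identify a finite word with the cedent of its letters, and write $SS'=\{[\Delta,\Delta']:\Delta\in S,\ \Delta'\in S'\}$, with $aS$ and $Sa$ as special cases.

The system $\HKA$ of~\cite{DD24a} consists of the upper group of rules in Figure~\ref{fig:rules}. Adding $\rsplit$, $\rtop$ and $\rinf$ gives $\HKAp$. The rule $\rsplit$ is a version of the usual right rule for products in the Lambek calculus. The rule $\rtop$ says that $\top$ is the greatest language, and $\rinf$ deals separately with the infinite words that extend $u$. These rules introduce no formulas beyond letters, $\top$, $\Omega$ and $\Theta$. We use $\cut$ only where we say so.

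\begin{figure}[t]
\small
\begin{gather*}
\rl{\init}{}{\to[\,]}\qquad
\rl{\rr{\mathsf w}}{\Gamma\to S}{\Gamma\to S,[\Delta]}\qquad
\rl{\K^l_a}{\Gamma\to S}{a,\Gamma\to aS}\qquad
\rl{\K^r_a}{\Gamma\to S}{\Gamma,a\to Sa}\\[1ex]
\rl{\lr0}{}{\Gamma,0,\Gamma'\to S}\qquad
\rl{\lr1}{\Gamma,\Gamma'\to S}{\Gamma,1,\Gamma'\to S}\qquad
\rl{\lr\cdot}{\Gamma,e,f,\Gamma'\to S}{\Gamma,ef,\Gamma'\to S}\\[1ex]
\rl{\lr+}{\Gamma,e,\Gamma'\to S\quad\Gamma,f,\Gamma'\to S}{\Gamma,e+f,\Gamma'\to S}\qquad
\rl{\lr\sigma}{\Gamma,e(\sigma Xe(X)),\Gamma'\to S}{\Gamma,\sigma Xe(X),\Gamma'\to S}\\[1ex]
\rl{\rr0}{\Gamma\to S}{\Gamma\to S,[\Delta,0,\Delta']}\qquad
\rl{\rr1}{\Gamma\to S,[\Delta,\Delta']}{\Gamma\to S,[\Delta,1,\Delta']}\qquad
\rl{\rr\cdot}{\Gamma\to S,[\Delta,e,f,\Delta']}{\Gamma\to S,[\Delta,ef,\Delta']}\\[1ex]
\rl{\rr+}{\Gamma\to S,[\Delta,e,\Delta'],[\Delta,f,\Delta']}{\Gamma\to S,[\Delta,e+f,\Delta']}\qquad
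\rl{\rr\sigma}{\Gamma\to S,[\Delta,e(\sigma Xe(X)),\Delta']}{\Gamma\to S,[\Delta,\sigma Xe(X),\Delta']}
\end{gather*}
\hrule
\begin{gather*}
\rl{\rsplit}{\Gamma\to S\quad\Gamma'\to S'}{\Gamma,\Gamma'\to SS'}\qquad
\rl{\rtop}{\Gamma,\top,\Gamma'\to S}{\Gamma,e,\Gamma'\to S}\\[1ex]
\rl{\rinf}{u,\Omega\to S\quad u,\Gamma\to S,[u,\Theta]}{u,\Gamma\to S}\qquad
\rl{\cut}{\Gamma\to R\quad\{\Delta,\Gamma'\to S\}_{\Delta\in R}}{\Gamma,\Gamma'\to S}
\end{gather*}
\caption{The rules of $\HKA$ (above) and the additional rules (below). Here $\sigma\in\{\mu,\nu\}$ and $u\in\A^*$. The rules for $0,1,\cdot,+,\sigma$ are the \emph{logical} rules.}
\label{fig:rules}
\end{figure}

\subsection{Threads and traces}
A \dn{preproof} is a possibly infinite tree of inference steps, with no open leaves. It is \dn{regular} if it has finitely many distinct subtrees. Each step specifies its principal formula and its context. As the RHS is a set, the principal list may also belong to the context.

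The \dn{immediate ancestors} of a list in a conclusion are as follows.
\begin{itemize}
\item In a $\K$ step, $[a,\Delta]$ or $[\Delta,a]$ has the ancestor $[\Delta]$. In $\rsplit$, lists have no ancestors.
\item In every other step, a list of the context $S$ has as ancestors its copies in the premisses with context $S$. The principal list of a right logical step has as ancestors the lists displayed in the premiss.
\item In $\cut$, a list of $S$ that also belongs to $R$ has, in addition, its copy in the first premiss as an ancestor.
\end{itemize}
For formula occurrences, the entries of $\Gamma$ and $\Gamma'$ have their copies in the premisses as immediate ancestors. The principal formula of a logical step has its displayed successors. Along ancestry of lists, every other entry has its copy, if there is one. There are no further links. In particular the displayed $e$ in $\rtop$ has no ancestor, and the entries of $\Delta$ in $\cut$ are ancestors of nothing.

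Fix an infinite branch $B=(\Gamma_i\to S_i)_{i<\omega}$. A \dn{thread} is an infinite sequence of formula occurrences along a tail of $B$, each an immediate ancestor of the previous one. A \dn{trace} is such a sequence $(\Delta_i)_{i\geq n}$ of lists. A thread that is principal infinitely often follows a path, and is called a \dn{$\mu$-thread} or \dn{$\nu$-thread} accordingly.

Write $\hd(\Delta)$ for the longest initial segment of $\Delta$ that consists of letters. Write $x_i$ for the word of the labels of the $\K^l$ steps before position $i$ of $B$.

\begin{definition}
A trace $(\Delta_i)_{i\geq n}$ is \dn{good} if:
\begin{itemize}
\item it passes through infinitely many principal lists;
\item every entry of every $\Delta_i$, other than a letter, eventually becomes principal along the trace; and
\item every thread within it that is principal infinitely often is a $\nu$-thread.
\end{itemize}
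It is \dn{matched} if for every $i\geq n$ there is $j\geq i$ with $x_i\,\hd(\Delta_i)\preceq x_j\,\hd(\Gamma_j)$. It is \dn{silent} if no entry of any $\Delta_i$ is a letter.

The branch $B$ is \dn{long} if the number of $\K$ steps before position $i$, plus the number of entries of $\Gamma_i$ that are letters, is unbounded in $i$.
\end{definition}

The principal steps of a good trace build an infinite good forest for $\Delta_n$. The pattern `some trace, all of whose threads' is the alternation of~\cite{DG22}. The other conditions compare this forest with the LHS.

\begin{definition}[Progress]
\label{def:progress}
An infinite branch is \dn{progressing} if at least one of the following holds:
\begin{itemize}
\item[(P1)] it has a $\mu$-thread on the LHS;
\item[(P2)] it is long and has a good matched trace;
\item[(P3)] it has a good silent trace.
\end{itemize}
An \dn{$\infty$-proof} is a preproof whose infinite branches are all progressing.
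\end{definition}

\begin{example}
Two sequents are used in~\cite{DD24a} to motivate the restrictions there. The first is the invalid $\to[\nu X(aX)]$. Unfolding it forever gives a good trace, but the trace is not silent and the branch is not long.

The second is the valid $\nu XX\to[\,],\{[a,\nu XX]\}_{a\in\A}$. Apply $\rtop$ and decompose $\top$. After weakening, the case of $1$ closes by $\init$, and each other case reduces by $\K^l_a$ to $\top\to[\nu XX]$. This is proved by looping on $\rr\nu$, which satisfies (P3).
\end{example}

\begin{theorem}[Adequacy]
\label{thm:main}
For every sequent the following are equivalent.
\begin{enumerate}
\item It is valid.
\item It has an $\infty$-proof in $\HKAp+\cut$.
\item It has a computable $\infty$-proof in $\HKAp$.
\end{enumerate}
A program for the proof in (3) can be computed from the valid sequent. If all formulas of the sequent are convergent, the proof can be taken in $\HKA$.
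\end{theorem}

In particular $\cut$ is admissible. The next section proves (2)$\Rightarrow$(1) and (1)$\Rightarrow$(3).

\section{Soundness and completeness}
\label{sec:meta}

\subsection{Soundness}
\begin{proposition}
\label{prop:sound}
A sequent with an $\infty$-proof in $\HKAp+\cut$ is valid.
\end{proposition}
\begin{proof}
Suppose not. We construct a branch $B=(\Gamma_i\to S_i)_i$ of the proof, together with words $w_i\notin\lang{S_i}$ and a parse of $w_i$ from $\Gamma_i$. Lemma~\ref{lem:eval} provides these at the root. The step at position $i$ cannot be $\init$ or $\lr0$. In the other cases we proceed as follows, keeping the word and the parse unless stated otherwise.
\begin{itemize}
\item At a left logical step, replace the principal root of the parse by its children. For $\lr+$ this selects the premiss.
\item At a right logical step or a weakening, the language of the RHS does not grow.
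\item At a $\K$ step, delete the letter leaf and let $w_{i+1}$ be the new total. Then $w_i=aw_{i+1}$ or $w_i=w_{i+1}a$, so $w_{i+1}\notin\lang{S_{i+1}}$.
\item At $\rtop$, replace the tree for $e$ by a parse of the same value from $\top$.
\item At $\rinf$, if $w_i\in u\A^\omega$, take the first premiss with a new parse of $w_i$. Otherwise take the second.
\item At $\rsplit$, the parse divides into parses of $w'$ from $\Gamma$ and of $w''$ from $\Gamma'$, with $w_i=w'w''$. Either $w'\notin\lang S$ or $w''\notin\lang{S'}$. Take the corresponding premiss, word and parse.
\item At $\cut$, divide the parse in the same way. If $w'\in\lang\Delta$ for some $\Delta\in R$, take the premiss for $\Delta$, with a new parse of $w'$ from $\Delta$ and the old one of $w''$. Otherwise take the first premiss, with $w_{i+1}=w'$.
\end{itemize}
So $B$ is infinite. No thread runs from an old tree into a newly chosen one. Hence each LHS thread that is principal infinitely often follows a branch of a parse, and (P1) fails.

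Therefore $B$ has a good trace $(\Delta_i)_{i\geq n}$ as in (P2) or (P3). Let $t$ be the infinite good forest that it builds for $\Delta_n$. We show that $w_n\in\lang{\Delta_n}$, a contradiction. If the trace is silent, this follows from Lemma~\ref{lem:lead}(3).

Suppose instead that $B$ is long and the trace is matched. There is no $\rsplit$ step from position $n$ onwards, since the trace survives. So the construction gives, for all $i\geq n$,
\[
x_iw_i\preceq x_nw_n\qquad\text{and}\qquad |w_n|\geq|w_i|+(\text{number of $\K$ steps between $n$ and $i$}).
\]
Now $|w_i|$ is at least the number of letter entries of $\Gamma_i$, so $w_n$ is infinite. Also $\hd(\Gamma_j)\preceq w_j$, so matching gives $x_i\,\hd(\Delta_i)\preceq x_nw_n$ for all $i\geq n$.

Let $v$ be a finite prefix of the lead of $t$. The leaves spelling $v$, together with all nodes above them or to their left, form a finite set. By goodness, all the nodes in this set other than letters have been principal by some position $i$. None of these leaves is removed by $\K^r$, since the spine lies to their right. Thus $x_nv\preceq x_i\,\hd(\Delta_i)$, and so $v\preceq w_n$. The lead of $t$ is therefore a prefix of the infinite word $w_n$, and Lemma~\ref{lem:lead}(2) gives $w_n\in\lang{\Delta_n}$.
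\end{proof}

\subsection{Finite words}
We first prove the sequents whose LHS is a word.

\begin{lemma}[Membership]
\label{lem:member}
If $u\in\lang\Delta$ is finite, then $u\to[\Delta]$ has an $\infty$-proof in $\HKAp$, computable uniformly in $u$ and $\Delta$. If the entries of $\Delta$ are convergent, it has a finite proof in $\HKA$.
\end{lemma}
\begin{proof}
We use induction on $|u|$. Compute a regular parse $t$ of $u$ from $\Delta$. To \emph{follow} $t$ is to apply right logical rules to its nodes, level by level, weakening away after each $\rr+$ the summand that $t$ does not choose.

If $t$ is finite, following it leads to $u\to[u]$, which is proved by $\K^l$ and $\init$. This covers the convergent case, by Lemma~\ref{lem:conv}(3). If $t$ is infinite and has no letter leaf, following it forever gives a single branch satisfying (P3).

Otherwise, follow $t$ until the list has the form $[\Delta',a,\Delta'']$. The valuation gives $u=u'au''$ with $u'\in\lang{\Delta'}$ and $u''\in\lang{\Delta''}$. Two $\rsplit$ steps leave $u'\to[\Delta']$, $a\to[a]$ and $u''\to[\Delta'']$. The second has a finite proof, and the inductive hypothesis applies to the others.
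\end{proof}

\subsection{Completeness}
We build one preproof by fair search and check its branches directly, so that no determinacy principle is needed. The search does not wait for the RHS to produce a letter, which might never happen without guardedness. Instead it lets letters accumulate on both sides.

\begin{proposition}
\label{prop:complete}
Every valid sequent has an $\infty$-proof in $\HKAp$, computable uniformly in the sequent. If its formulas are convergent, only rules of $\HKA$ are used.
\end{proposition}
\begin{proof}
We treat the RHS as a multiset during the search. Forgetting multiplicities turns steps into steps and traces into traces. Starting from the given sequent, repeat the following \emph{round} on each open premiss $\Gamma\to S$.
\begin{enumerate}
\item If $\Gamma$ is a word, weaken to a list of $S$ whose language contains it, and finish by Lemma~\ref{lem:member}.
\item Write $\Gamma=u,\Gamma'$ with $u=\hd(\Gamma)$. If $\Gamma'$ is divergent, apply $\rinf$ with this $u$, and continue the round in both premisses.
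\item Treat once each current entry of the LHS that is not a letter. Apply $\rtop$ to it if it is hollow, and its logical rule otherwise.
\item Treat once each current entry of each list that is not a letter, by its logical rule. When $\rr+$ duplicates a list, treat the remaining entries in both copies.
\end{enumerate}
Each round is finite, and it is effective by Remark~\ref{rem:rabin}. All sequents reached are valid. Indeed the logical rules are invertible, a hollow formula denotes $\W$, and in stage (2) we have $u\A^\omega\subseteq\lang\Gamma$. So stage (1) is always possible when called for. For convergent formulas, none of $\rinf$, $\rtop$ and $\rsplit$ is used.

Let $B=(\Gamma_i\to S_i)_i$ be an infinite branch. By Lemma~\ref{lem:member} we may assume that stage (1) never applies on $B$, so $B$ has no $\K$ steps. Suppose that (P1) fails. We verify (P2).

After $B$ takes the first premiss of an $\rinf$ step, its LHS is left-guarded, and $\rinf$ is never applied again. So, from some point on, $B$ takes no such premiss. Let $j$ range over the starts of rounds after this point.

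The left steps above $j$ build an infinite forest $t_j$ for $\Gamma_j$, except that each hollow node has the single child $\top$. No node below such a $\top$ is hollow, as $\top$ is left-guarded. All infinite branches of $t_j$ end in $\nu$-paths, because (P1) fails. Spine and lead are defined for $t_j$ as before. The lead $\ell$ does not depend on $j$, and the words $\hd(\Gamma_j)$ increase and converge to $\ell$.

Let $t'_j$ be obtained from $t_j$ by replacing the subtree at each hollow node by an infinite good tree with no letter leaf. Then $t'_j$ is an infinite good forest for $\Gamma_j$ in the proper sense, and
\begin{equation}
\label{eq:lead}
\text{the lead of $t'_j$ is a prefix of $\ell$.}
\end{equation}
To see this, note that the spine of $t'_j$ lies weakly to the left of that of $t_j$. The finite trees to its left are unchanged, and it passes no further letters once it enters a replaced subtree.

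\emph{The branch is long.} Otherwise $t_j$ has finitely many letter leaves, so some node $x$ on its spine has none below it. The spine contains no hollow node, since an infinite branch below $\top$ has infinitely many letters to its left. But the subtree of $t'_j$ at $x$ is infinite, good and without letter leaves. So $x$ is hollow, a contradiction.

\emph{There is a good matched trace.} First suppose that $\ell$ is infinite. By \eqref{eq:lead} and Lemma~\ref{lem:lead}(2) we have $\ell\in\lang{\Gamma_j}\subseteq\lang{S_j}$. Take a parse $s$ of $\ell$ from some $\Delta\in S_j$, and consider the trace from $\Delta$ that chooses summands as $s$ does. Each round advances it by one level of the infinite good forest $s$, so it is good. The head of each of its lists is a finite prefix of the lead of $s$, hence of $\ell$, and hence of some later $\hd(\Gamma_i)$. So it is matched.

Now suppose that $\ell$ is finite. Choose $j$ with $\hd(\Gamma_j)=\ell$, and write $\Gamma_j=\ell,\Gamma'$. By \eqref{eq:lead}, $\Gamma'$ is divergent. So $\rinf$ is applied in this round, and $B$ takes the premiss containing $[\ell,\Theta]$. The trace from this list is good. Its lists all have head $\ell$, so it is matched.
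\end{proof}

This proves Theorem~\ref{thm:main}. The lazy product can be handled by the same system. Let $\sharp$ be a new letter, and let $e^\sharp$ be the translation that commutes with all constructors except that $(fg)^\sharp=f^\sharp(g^\sharp+\sharp)$. Put $z=\mu X(1+\sum_{a\in\A}aX)$.

\begin{corollary}
\label{cor:lazy}
For all formulas $e$ and $f$ over $\A$, we have $\lazy e\subseteq\lazy f$ just if $e^\sharp\to[f^\sharp],[z,\sharp,\top]$ has an $\infty$-proof in $\HKAp$ over $\A\cup\{\sharp\}$.
\end{corollary}
\begin{proof}
The map $K\mapsto K\cap\W$ preserves arbitrary unions and intersections. It sends $K(K'\cup\{\sharp\})$ to $(K\cap\W)\circ(K'\cap\W)$. By induction on expressions, and on approximants for the fixed points, $\lang{e^\sharp}\cap\W=\lazy e$. The list $[z,\sharp,\top]$ denotes the words containing $\sharp$. Apply Theorem~\ref{thm:main}.
\end{proof}

\section{The leftmost system: determinacy in \texorpdfstring{$\ZFC$}{ZFC}}
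\label{sec:leftmost}

We turn to the original setting of~\cite{DD24a}. In this section all formulas are left-guarded. The system $\lHKA$ is $\HKA$ without $\K^r$, and with every principal formula required to be first in its cedent. A \dn{leftmost proof} is a preproof of $\lHKA$ in which every infinite branch has a $\mu$-thread on the LHS or a $\nu$-thread on the RHS.

In the \dn{proof search game}, Prover chooses a step of $\lHKA$ concluding the current sequent, and Denier chooses one of its premisses. A player who cannot move loses. Prover wins an infinite play just if it has a thread as above. Thus Prover's winning strategies are the leftmost proofs.

\begin{remark}[Which product?]
\label{rem:mismatch}
Let $\alpha=\nu X(aX)$. The sequent $\alpha\to[\alpha,0]$ has a leftmost proof: unfold $\alpha$ on both sides, cancel $a$, and repeat. Yet $\lang\alpha=\{a^\omega\}$ and $\lang{\alpha0}=\emptyset$. Conversely, $\alpha,0\to\emptyset$ is valid but has no leftmost proof. So the adequacy of $\lHKA$ must be read with $\mathcal L^\circ$, rather than with the elementwise product printed in~\cite{DD24a}. Under Definition~\ref{def:progress} the first preproof is rejected, since its $0$ never becomes principal.
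\end{remark}

We need the evaluation puzzle of~\cite{DD24a}, whose adequacy we check for $\mathcal L^\circ$. A \dn{play} from $(w,\Gamma)$ is a maximal sequence of positions. Each step makes a leftmost move on the cedent, or passes from $(aw',[a,\Delta])$ to $(w',[\Delta])$. A play explores a partial forest depth-first. If it is infinite, this forest has exactly one infinite branch, which gives the only thread of the play that is principal infinitely often. A play is \dn{winning} if it ends at $(\epsilon,[\,])$, or is infinite and this thread is a $\nu$-thread.

\begin{lemma}
\label{lem:plays}
$w\in\lazy\Gamma$ just if there is a winning play from $(w,\Gamma)$.
\end{lemma}
\begin{proof}
We may regard $\Gamma$ as one product. Modify the structure in Lemma~\ref{lem:eval} by keeping only the pairs $(u,v)$ with $u$ finite. Give each infinite word $w$ a further $s$-successor, which has $l$-successor $w$ and no $r$-successor. Formulas now define their lazy languages. Winning strategies are \emph{lazy parses}: they are like parses, except that a product node has no right child when its left child has infinite value.

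Traverse a lazy parse depth-first. If it is finite, all values are finite and we obtain a play ending at $(\epsilon,[\,])$. Otherwise we obtain an infinite play whose thread is the spine. Conversely, a finite winning play describes a finite parse. An infinite winning play consumes infinitely many letters, by Lemma~\ref{lem:conv}(1), and so all of $w$. Labelling its infinite branch with the suffixes of $w$, and omitting everything to the right, gives a lazy parse.
\end{proof}

\begin{theorem}[$\ZFC$]
\label{thm:leftmost}
If $\lazy\Gamma\subseteq\lazy S$, then Prover has a computable winning strategy from $\Gamma\to S$. Otherwise Denier has a winning strategy. Hence the game is determined, and leftmost proofs are sound and complete for $\mathcal L^\circ$.
\end{theorem}
\begin{proof}
Suppose that the inclusion holds. Prover uses \dn{leftmost search}, essentially the strategy of~\cite{DD24a}, which takes the first applicable action below.
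\begin{enumerate}
\item If the LHS begins with a formula other than a letter, apply its rule.
\item If some list begins with a formula other than a letter, apply its rule to the first such list in a fixed order.
\item If the LHS is empty, weaken to $[\,]$ and apply $\init$. If it begins with $a$, weaken away the lists that do not begin with $a$ and apply $\K^l_a$.
\end{enumerate}
These actions preserve the inclusion, so Prover is never stuck. By Lemma~\ref{lem:conv}(1) and K\"onig's lemma, an infinite branch $B$ has infinitely many $\K$ steps. Let $w$ be the infinite word of their labels. The LHSs of $B$ describe an infinite play from $(w,\Gamma)$.

If $B$ has no $\mu$-thread on the LHS, this play is winning. Then $w\in\lazy\Gamma\subseteq\lazy S$ by Lemma~\ref{lem:plays}, so there is a winning play from $(w,\Delta)$ for some $\Delta\in S$. It is infinite, as $w$ is. A trace of $B$ follows it: at each use of (3) the list of the trace begins with the next letter of $w$, and so survives. This trace contains a $\nu$-thread, and Prover wins.

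Now suppose that $w\in\lazy\Gamma\setminus\lazy S$, and fix a winning play $\pi$ from $(w,\Gamma)$. Denier chooses premisses of $\lr+$ according to $\pi$. At every position $i$, the pair $(w_i,\Gamma_i)$ lies on $\pi$, where $w=x_iw_i$, and we have $w_i\notin\lazy{S_i}$. So Prover can never play $\init$ or $\lr0$. In an infinite play there is no $\mu$-thread on the LHS, as $\pi$ is winning. A $\nu$-thread on the RHS would lie in a trace $(\Delta_i)_{i\geq n}$ that describes a winning play from $(w_n,\Delta_n)$, contrary to Lemma~\ref{lem:plays}. So Denier wins.
\end{proof}

\section{Regular proofs for regular right-hand sides}
\label{sec:regular}

We return to $\mathcal L$ and Definition~\ref{def:progress}. Cedents have bounded length in a regular preproof, so a branch is long just if it has infinitely many $\K$ steps. Progress is then an MSO property of branches, and it is decidable by B\"uchi's theorem~\cite{Buc62} whether a regular preproof is an $\infty$-proof.

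Call an expression \dn{right-linear} if it is left-guarded and generated by
\[
q\ ::=\ 0\mid1\mid X\mid aq\mid q+q\mid\mu Xq\mid\nu Xq.
\]
These are notations for finite automata, cf.~\cite{DD24b}. They denote the \dn{regular} subsets of $\W$, the unions of a regular and an $\omega$-regular language, and the $\nu$-free ones denote the regular subsets of $\A^*$. We identify a set of formulas with the set of the corresponding singleton lists.

\begin{theorem}[Regular completeness]
\label{thm:regular}
Let $e$ be convergent and $f$ right-linear. Then $\lang e\subseteq\lang f$ just if $e\to[f]$ has a regular $\infty$-proof in $\HKAp+\cut$.
\end{theorem}

Such inclusions are known to be decidable, for instance by summarising finite subcomputations in a finite monoid~\cite{MMN17}. We use these summaries as cut formulas. Two special cases come first, of which the first is essentially in~\cite{DD24b}.

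\begin{lemma}
\label{lem:rl}
If $q$ and the members of $T$ are right-linear and $q\to T$ is valid, then leftmost search gives a regular $\infty$-proof of it.
\end{lemma}
\begin{proof}
The two semantics agree on these formulas, so Theorem~\ref{thm:leftmost} applies. Only cedents $[\,]$, $[q']$ and $[a,q']$ from a finite closure arise, so the preproof is regular. Every infinite branch has infinitely many $\K$ steps and so is long. A trace containing a $\nu$-thread is good, and it is matched because each of its letters is removed by $\K^l$.
\end{proof}

\begin{lemma}
\label{lem:empty}
If $\lang g=\emptyset$, then $g\to\emptyset$ has a regular $\infty$-proof in $\HKAp$.
\end{lemma}
\begin{proof}
Read letters and $1$ as truth, $0$ as falsity, sums as disjunctions and products as conjunctions, over a one-point structure. Verifier's winning strategies are then the good trees. As $g$ has none, Refuter has a positional winning strategy, by Fact~\ref{fact:game}.

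Decompose the LHS by its logical rules. At a product, follow $\lr\cdot$ by $\rsplit$, with RHS $\emptyset$ for the factor that Refuter chooses and RHS $[\nu XX]$ for the other. Prove the latter premiss by looping on $\rr\nu$, which satisfies (P3). Every other branch follows Refuter's strategy, so it ends in $\lr0$ or satisfies (P1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
One direction is Proposition~\ref{prop:sound}. Assume that $\lang e\subseteq\lang f$. By Lemma~\ref{lem:empty} and weakening, we may assume that $\lang e\neq\emptyset$.

Given a morphism $h$ from $\A^*$ to a finite monoid, call $K\subseteq\W$ \dn{saturated} if
\[
u_0u_1\cdots\in K\iff v_0v_1\cdots\in K
\]
whenever $u_i,v_i\in\A^*$ and $h(u_i)=h(v_i)$ for all $i$. By B\"uchi's construction~\cite{Buc62,PP04}, every regular $K$ is saturated for some $h$. Fix $h$ saturating $\lang f$, refined so that $h(u)=h(\epsilon)$ only for $u=\epsilon$. Each $h^{-1}(m)$ is saturated. Saturated sets are closed under unions, intersection with $\A^\omega$, and left quotients by finite words.

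Choose a $\nu$-free right-linear $r_m$ denoting $h^{-1}(m)$, for each $m$, and put
\[
R(g)=\{r_{h(u)}:u\in\lang g\cap\A^*\}.
\]
Let $f^\infty$ be $f$ with every $1$ replaced by $0$. Since $K\mapsto K\cap\A^\omega$ commutes with unions, intersections and prefixing by letters, $\lang{f^\infty}=\lang f\cap\A^\omega$. Let $F$ be the finite set of right-linear formulas in the closures of $f^\infty$ and the $r_m$. For $T\subseteq F$, let $T^\infty$ be the set of members of $T$ in which $1$ does not occur. These denote only infinite words, while the other members are $\nu$-free. Hence $\lang{T^\infty}=\lang T\cap\A^\omega$.

A \dn{main sequent} is a valid sequent $g\to T$ such that $g\in\FL(e)$, $\lang g\neq\emptyset$, $T\subseteq F$, and $\lang T$ is saturated. There are finitely many of them. We begin the proof of $e\to[f]$ with a cut whose first premiss is the main sequent $e\to\{f^\infty\}\cup R(e)$. The other premisses are valid by saturation, and are proved by Lemma~\ref{lem:rl}.

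\emph{The construction.} For each main sequent $g\to T$ we give a regular derivation whose open leaves are main sequents. If $g$ is a letter or $1$, use Lemma~\ref{lem:member}, after $\lr1$ and weakening as needed. If $g$ is a sum or a fixed point formula, apply its rule, and treat any summand with empty language by Lemma~\ref{lem:empty} and weakening. If $g=g'g''$, both factors have nonempty languages. Apply $\lr\cdot$ and then $\cut$, with $\Gamma=g'$, $\Gamma'=g''$ and $R=T^\infty\cup R(g')$. There are three kinds of premiss.
\begin{itemize}
\item[(a)] The premiss $g'\to T^\infty\cup R(g')$ is a main sequent. Indeed the finite words of $g'$ are covered by $R(g')$. Its infinite words belong to $\lang g$, as $\lang{g''}\neq\emptyset$, and so to $\lang{T^\infty}$.
\item[(b)] For $q\in T^\infty$ we have the premiss $q,g''\to T$. Take the proof of $q\to T$ from Lemma~\ref{lem:rl} and append $g''$ to every LHS. This is again an $\infty$-proof, since $1$ does not occur in $q$ and so $\init$ is never reached.
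\item[(c)] For $r_m\in R(g')$ we have the premiss $r_m,g''\to T$, which is valid by saturation. Run leftmost search until only $g''$ remains on the left. This preserves validity and visits finitely many sequents. It stops at sequents $g''\to T'$ with $T'\subseteq F$, after reading a word $v$ with $h(v)=m$. As $\lang{T'}=v^{-1}\lang T$, these are main sequents. An infinite branch that never stops satisfies (P1), because $r_m$ is $\nu$-free.
\end{itemize}
Joining these derivations gives a regular preproof.

\emph{Progress.} It remains to consider a branch $B$ that passes through infinitely many consecutive main sequents $g_i\to T_i$. The $g_i$ form a path, which is followed by a thread on the LHS. If it is a $\mu$-path we have (P1), so suppose that it is a $\nu$-path. Let $v_i$ be the word read by $\K$ steps between the $i$th main sequent and the next.

We build a good tree for $g_0$ with spine $(g_i)_i$. Where the path goes to a left factor, attach any good tree for the right factor. Where it goes to a right factor, $B$ passes through a premiss (c). So there is a finite word $u_i$ in the language of the left factor with $h(u_i)=h(v_i)$. Attach a parse of $u_i$, which is finite by Lemma~\ref{lem:conv}(3). For all other $i$ put $u_i=\epsilon=v_i$.

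The lead of this tree is $u_0u_1\cdots$. It is infinite by Lemma~\ref{lem:conv}(3), and it belongs to $\lang{g_0}\subseteq\lang{T_0}$ by Lemma~\ref{lem:lead}(2). By saturation and the choice of $h$, the word $v=v_0v_1\cdots$ is infinite and belongs to $\lang{T_0}$. So $B$ is long, and $v$ has a parse from some member of $T_0^\infty$.

Follow this parse along $B$. At each cut the current list belongs to $T_i^\infty$, so it has an ancestor in premiss (a) as well as in (c). During leftmost search it survives every weakening, since it begins with the next letter of $v$. We obtain a good matched trace, and (P2) holds.
\end{proof}

\section{Matters of complexity}
\label{sec:complexity}

We use Finkel's theorem~\cite{Fin09} that, over an alphabet with at least two letters, universality of B\"uchi pushdown automata is $\Pi^1_2$-complete. All pointclasses here are lightface.

\smallskip\noindent
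\textbf{The original rules do not suffice.}
The following rules out conditions of the form `there is a thread' or `there is a trace all of whose threads', with arbitrary arithmetical side conditions.

\begin{theorem}
\label{thm:necessary}
Let $|\A|\geq2$, and let $C$ be any $\Sigma^1_2$ set of infinite branches. The preproofs of $\HKA$ whose infinite branches all lie in $C$ are not both sound and complete. This holds for $\mathcal L$ and for $\mathcal L^\circ$, even on guarded formulas.
\end{theorem}
\begin{proof}
From a B\"uchi pushdown automaton one can compute a presentation $\bigcup_{i<n}A_iB_i^\omega$ of its language, with $A_i$ and $B_i$ nonempty context-free languages not containing $\epsilon$~\cite{CG77}. Using Greibach normal form as in~\cite{DD24a}, this gives a left-guarded formula $e=\sum_{i<n}e_i\,\nu X(f_iX)$, with $e_i$ and $f_i$ both $\nu$-free. It denotes the same language in both semantics. The sequent $\Theta\to[e]$ is valid just if the automaton is universal.

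In a preproof of this sequent in $\HKA$, every LHS consists of $\Theta$ or $\Theta c$ followed by copies of $c$. So $\init$, $\lr0$ and $\lr+$ never apply, and the preproof is a single infinite branch. Provability thus says that some branch from $\Theta\to[e]$ belongs to $C$, which is a $\Sigma^1_2$ statement. It cannot coincide with a $\Pi^1_2$-complete one.
\end{proof}

\smallskip\noindent
\textbf{An analytic progress condition.}
As stated, Definition~\ref{def:progress} is $\Sigma^1_2$, whereas the condition of~\cite{DD24a} is $\Sigma^1_1$. This increase can be avoided. Call a good trace \dn{tame} if, in its forest, every tree hanging to the right of the spine is regular.

\begin{proposition}
Theorem~\ref{thm:main} remains true if (P2) and (P3) require tame traces. Progress is then $\Sigma^1_1$, and being an $\infty$-proof is $\Pi^1_2$.
\end{proposition}
\begin{proof}
Soundness is inherited. The traces used in Lemma~\ref{lem:member}, and the trace from $[\ell,\Theta]$ in Proposition~\ref{prop:complete}, are tame. In the remaining case, replace the trees to the right of the spine of $s$ by regular good trees, using Remark~\ref{rem:rabin}. The lead is unchanged, so the result still carries a parse of $\ell$, by Lemma~\ref{lem:lead}(2).

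For the complexity, the forest of a trace and its spine are arithmetical in the branch and the trace. The trace is good and tame just if it meets the first two conditions of goodness, its spine is a $\nu$-path, and each tree to the right of the spine unfolds some finite graph whose infinite paths are all $\nu$-paths. This is arithmetical, as are being long, matched and silent.
\end{proof}

For $|\A|\geq2$ the bound is optimal. If being a proof were $\Sigma^1_2$, in any sound and complete system with proofs coded by reals, then validity would be $\Sigma^1_2$ too.

\section{Conclusions}

The adequacy of non-wellfounded hypersequent proofs for $\omega$-context-free inclusion needs neither guardedness, nor leftmost rule application, nor any assumption beyond $\ZFC$. Alternating traces replace the leftmost discipline, as Das and De anticipated. Guardedness is different: removing it requires new rules, and three are enough.

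Some questions remain. Our admissibility of cut is semantic, and we give no reduction procedure. Theorem~\ref{thm:regular} uses cut and assumes a convergent left-hand side, and we have not determined whether either can be avoided. Regular completeness for visibly pushdown inclusions, also proposed in~\cite{DD24a}, is not addressed here.

\begin{thebibliography}{MMN17}

\bibitem[B\"uc62]{Buc62}
J.~R. B\"uchi.
On a decision method in restricted second order arithmetic.
In \emph{Logic, Methodology and Philosophy of Science}, pages 1--11. Stanford University Press, 1962.

\bibitem[CG77]{CG77}
R.~S. Cohen and A.~Y. Gold.
Theory of $\omega$-languages I: Characterizations of $\omega$-context-free languages.
\emph{J. Comput. System Sci.}, 15(2):169--184, 1977.

\bibitem[DD24a]{DD24a}
A.~Das and A.~De.
A proof theory of ($\omega$-)context-free languages, via non-wellfounded proofs.
arXiv:2404.16231, 2024.

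\bibitem[DD24b]{DD24b}
A.~Das and A.~De.
A proof theory of right-linear ($\omega$-)grammars via cyclic proofs.
In \emph{LICS 2024}, pages 30:1--30:14. arXiv:2401.13382.

\bibitem[DG22]{DG22}
A.~Das and M.~Girlando.
Cyclic proofs, hypersequents, and transitive closure logic.
In \emph{IJCAR 2022}. arXiv:2205.08616.

\bibitem[DP17]{DP17}
A.~Das and D.~Pous.
A cut-free cyclic proof system for Kleene algebra.
In \emph{TABLEAUX 2017}, pages 261--277.

\bibitem[EJ91]{EJ91}
E.~A. Emerson and C.~S. Jutla.
Tree automata, mu-calculus and determinacy.
In \emph{FOCS 1991}, pages 368--377.

\bibitem[Fin09]{Fin09}
O.~Finkel.
Highly undecidable problems for infinite computations.
\emph{RAIRO Theor. Inform. Appl.}, 43(2):339--364, 2009. arXiv:0901.0373.

\bibitem[GHK13]{GHK13}
N.~B.~B. Grathwohl, F.~Henglein and D.~Kozen.
Infinitary axiomatization of the equational theory of context-free languages.
In \emph{FICS 2013}, EPTCS 126, pages 44--55.

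\bibitem[HK22]{HK22}
E.~Hazard and D.~Kuperberg.
Cyclic proofs for transfinite expressions.
In \emph{CSL 2022}.

\bibitem[KMV20]{KMV20}
C.~Kupke, J.~Marti and Y.~Venema.
Size matters in the modal $\mu$-calculus.
arXiv:2010.14430, 2020.

\bibitem[Lei92]{Lei92}
H.~Lei\ss.
Towards Kleene algebra with recursion.
In \emph{Computer Science Logic}, pages 242--256. Springer, 1992.

\bibitem[MMN17]{MMN17}
R.~Meyer, S.~Muskalla and E.~Neumann.
Liveness verification and synthesis: New algorithms for recursive programs.
arXiv:1701.02947, 2017.

\bibitem[Niw84]{Niw84}
D.~Niwi\'nski.
Fixed-point characterization of context-free $\infty$-languages.
\emph{Information and Control}, 61(3):247--276, 1984.

\bibitem[Par81]{Par81}
D.~Park.
Concurrency and automata on infinite sequences.
In \emph{Theoretical Computer Science}, LNCS 104, pages 167--183. Springer, 1981.

\bibitem[PP04]{PP04}
D.~Perrin and J.-\'E. Pin.
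\emph{Infinite Words: Automata, Semigroups, Logic and Games}.
Elsevier, 2004.

\bibitem[Rab72]{Rab72}
M.~O. Rabin.
\emph{Automata on Infinite Objects and Church's Problem}.
American Mathematical Society, 1972.

\end{thebibliography}

\end{document}
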